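\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\rk}{rk}
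\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Products of positive definite matrices]{Higgs bundles and products of positive definite matrices in the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By constructing stable Higgs bundles on the projective line, we determine how many positive definite factors are needed to write every element of a real classical group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\GL(N,\CC)$ be a connected non-compact simple Lie group which is closed under conjugate transposition, and let $P$ be the set of positive definite Hermitian matrices in $G$. Write $P^k$ for the set of products of $k$ elements of $P$. This paper is about the number
$$b(G)=\min\{k\mid P^k=G\}.$$
The elements of $P^2$ are the hyperbolic elements of $G$, which act on the symmetric space of $G$ as transvections. So $\lceil b(G)/2\rceil$ is the least number of hyperbolic factors that suffices for all of $G$.

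Ballantine \cite{Ba} proved that five factors suffice for $\SL(n,\R)$ and $\SL(n,\CC)$, whatever the value of $n$. Sourour \cite{So} deduced this from a triangular factorization with prescribed diagonal. Granario and Tam \cite{GT} showed that $b(\Sp(2n,\CC))=5$. In fact Sourour's argument, combined with a theorem of Ellers and Gordeev \cite{CEG}, applies to every complex or split real group: $b(G)$ is $4$ if the center is trivial and $5$ otherwise (Proposition \ref{split}). This leaves five families of classical groups, for which, to our knowledge, the problem was open. We solve it as follows.

\begin{theorem*}
We have
\begin{align*}
b(\SU(p,q))&=4+\lfloor q/p\rfloor &&(1\le p\le q),\\
b(\SO_0(p,q))&=3+\big\lceil(2\lfloor q/2\rfloor-1)/p\big\rceil &&(1\le p<q),\\
b(\Sp(p,q))&=\max\{5,\,3+\lceil q/p\rceil\} &&(2\le p\le q),\\
b(\Sp(1,q))&=5+2\lfloor q/2\rfloor &&(q\ge2),\\
b(\SL(n,\HH))&=5 &&(n\ge3),\\
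b(\SO^*(2n))&=5 &&(n\ge5).
\end{align*}
\end{theorem*}

Here $\Sp(p,q)$ is the isometry group of $\HH^{p,q}$. In these ranges, five factors suffice for $\SU(p,q)$ exactly when $q<2p$, for $\SO_0(p,q)$ exactly when $q\le2p+1$, and for $\Sp(p,q)$ exactly when $p\ge2$ and $q\le2p$. For $\SO_0(1,q)$ and $\SU(1,q)$ the question is a length problem for hyperplane reflections, of the kind studied in \cite{Dj,DM}, and we claim no priority for these two cases.

The group $\SL(n,\HH)$ is treated by linear algebra. For the other four families, a factorization with $k$ factors is a representation of the fundamental group of a sphere with $k+1$ punctures. By the work of Simpson \cite{Si} and of Biquard, Garc\'ia-Prada and Mundet i Riera \cite{BGM}, such a representation can be obtained from a stable matrix of polynomials with prescribed leading terms. Stability is hardest to prove for the quaternionic groups, whose characteristic polynomials are squares (cf.\ \cite{HS}). There we estimate the Euler characteristic of the extreme graded piece of a deformation complex. This technique comes from the study of the minima of the Hitchin function, see \cite{Hi,BGG} and, for $\GL(n,\HH)$, \cite{GO}.

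Every non-compact classical simple Lie algebra is complex, or split, or belongs to a group in the theorem. However, $b(G)$ depends on $G$ and not only on its Lie algebra. We do not determine it for the other groups locally isomorphic to those in the theorem, nor for the seven exceptional real forms which are neither compact nor split.

\section{Products of positive definite matrices}

\subsection{Triangular factorizations}

Let $G=KAN^+$ be an Iwasawa decomposition with $K$ unitary and $A\subset P$, and let $N^-=(N^+)^*$. Recall that $P=\{xx^*\mid x\in G\}$, and that $P$ is the union of the $K$-conjugates of $A$. Since $1\in P$, the sets $P^k$ increase with $k$. The next lemma collects standard facts (cf.\ \cite{Ba,So}).

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item $P^2$ is the union of the $G$-conjugates of $A$. The set $P^k$ is invariant under conjugation for $k$ even, and under $g\mapsto xgx^*$ for $k$ odd.
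\item $N^-AN^+\subset P^4$.
\item $b(G)\ge4$, and $b(G)\ge5$ if $G$ has non-trivial center.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $xax^{-1}=(xax^*)(xx^*)^{-1}$, and $p_1p_2$ is conjugate to $p_1^{1/2}p_2p_1^{1/2}$. For $k$ odd, write $x(hp)x^*=(xhx^{-1})(xpx^*)$ with $h\in P^{k-1}$.

(2) Write $a=a_1a_2$ with $a_1,a_2\in A$ regular. Then $n^-a_1$ is conjugate to $a_1$ and $a_2n^+$ is conjugate to $a_2$.

(3) Let $u\in K$ have order two. For $p\in P$, the matrix $up^{-1}$ is similar to $p^{-1/2}up^{-1/2}$, which has a negative eigenvalue. So $u\notin P^3$. If $h_1,h_2\in P^2$ and $h_1h_2$ is central, then $h_1$ and $h_2$ commute. Their product has positive eigenvalues and finite order, so it is $1$.
\end{proof}

\begin{proposition}\label{split}
If $G$ is complex or split, then $b(G)=4$ when the center is trivial, and $b(G)=5$ otherwise.
\end{proposition}

\begin{proof}
The group $G$ is a Chevalley group over $\CC$ or $\R$. The theorem of Ellers and Gordeev \cite{CEG} says that, for any $h$ in the split maximal torus, every non-central element has a conjugate in $N^-hN^+$. So $P^4$ contains all non-central elements. A central element $c$ equals $(cp)p^{-1}$ with $1\ne p\in P$.
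\end{proof}

\begin{proposition}\label{SLH}
If $n\ge3$, then $b(\SL(n,\HH))=5$.
\end{proposition}

\begin{proof}
Positive scalars play no role, so we work in $\GL(n,\HH)$. By Lemma \ref{basic}, it suffices to show that every $g$ is congruent to a conjugate of an element of $N^-AN^+$.

A non-zero sesquilinear form over $\HH$ has a non-isotropic vector. Otherwise polarization would show that each of its values $a$ satisfies $ac=\bar ca$ for all $c\in\HH$, which forces $a=0$. By induction, $g$ is congruent to a triangular matrix, and after rescaling the basis its diagonal entries have distinct moduli. Such a matrix is conjugate to a complex diagonal matrix $g_1$ with distinct eigenvalues.

As $n\ge3$, there are complex numbers $d_2,\dots,d_n$ of distinct moduli with $d_2d_3\cdots d_n=\det g_1$ and $\bar d_2d_3\cdots d_n>0$. Let $D=\diag(d_2,\dots,d_n)$. The complex matrix
$$g_2=\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}1&0\\0&D\end{pmatrix}\begin{pmatrix}1&v^t\\0&1\end{pmatrix}$$
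has characteristic polynomial
$$\det(\eta-D)\Big(\eta-1-\eta\sum_j\frac{u_jv_j}{\eta-d_j}\Big).$$
By interpolation, $u$ and $v$ can be chosen so that this is the characteristic polynomial of $g_1$. Then $g_2$ is conjugate to $g_1$. Over $\HH$, the matrix $D$ is conjugate to $\diag(\bar d_2,d_3,\dots,d_n)$. This is a non-scalar complex matrix of positive determinant, so it has a conjugate in $N^-AN^+$, as in the previous proof. Conjugating $g_2$ by the corresponding element of $\GL(n-1,\HH)$ finishes the argument.
\end{proof}

\subsection{Products of reflections}

From now on $G$ belongs to one of the other four families. Let $\EE=\VV\oplus\WW$ be an orthogonal sum of complex inner product spaces, and let $\sigma$ be $-1$ on $\VV$ and $1$ on $\WW$. An endomorphism is \emph{even} or \emph{odd} if it commutes or anticommutes with $\sigma$. Let $\U(\EE)$ be the isometry group of the form $\langle x,y\rangle=-y^*\sigma x$, which is positive on $\VV$. In three of the families we also fix a bilinear form $B$, given by a unitary matrix:
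$$\begin{array}{c|c|c|l}
G&\dim\VV&\dim\WW&B\\\hline
\SU(p,q)&p&q&\text{none}\\
\SO_0(p,q)&p&q&\text{symmetric, }B(\VV,\WW)=0\\
\Sp(p,q)&2p&2q&\text{skew, }B(\VV,\WW)=0\\
\SO^*(2n)&n&n&\text{symmetric, $\VV$ and $\WW$ isotropic}
\end{array}$$
Let $G^+$ be the subgroup of $\U(\EE)$ preserving $B$. It is $\U(p,q)$ and $\mathrm O(p,q)$ in the first two rows, and $G$ in the last two, which we call \emph{quaternionic}. Note that $\ii\sigma\in\SO^*(2n)$.

We use three consequences of the classification of conjugacy classes \cite{BC}.
\begin{enumerate}
\item[(C1)] Two elements of $G^+$ which are conjugate in $\U(\EE)$ are conjugate in $G^+$.
\item[(C2)] Every element of $\Sp(p,q)$ has a conjugate in $\U(p,q)$.
\item[(C3)] Every element of $\SO^*(12)$ with positive eigenvalues has a conjugate in $\SU(3,3)$.
\end{enumerate}
Indeed, a class is determined by its Jordan blocks and the signatures of the forms on their multiplicity spaces, and these can be read off in $\U(\EE)$. Moreover, every indecomposable quaternionic isometry is obtained from a complex one by extension of scalars. In (C3) the complex summands of even dimension are split. Those of odd dimension have signature $\pm1$, and the sign may be chosen freely because $\ii$ and $-\ii$ are conjugate in $\HH$.

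Let $S$ be the set of $G$-conjugates of $\sigma$. It is invariant under $G^+$. Since $x\sigma x^{-1}\sigma=xx^*$, we have $S=P\sigma=\sigma P$. Hence $S^k=P^k\sigma^k$, and
\begin{equation}\label{reform}
P^k=G\iff\text{every }T\in G\sigma^k\text{ lies in }S^k.
\end{equation}

By the Jordan decomposition and the Jacobson--Morozov theorem, each $T\in G\sigma^k$ is $G$-conjugate to an element in \emph{normal form}
$$T=\kappa\,e^He^X.$$
Here $\kappa\in G\sigma^k$ is unitary and even, $H\in\mathfrak g$ is Hermitian, and $X$ is either zero or a nilpotent element of a self-adjoint subalgebra $\mathfrak s\cong\mathfrak{sl}(2,\R)$ of $\mathfrak g$. Moreover $\kappa$, $H$ and $\mathfrak s$ commute with each other. Let $Y\in\mathfrak s^\CC$ be the odd nilpotent element associated to $X$ by the Kostant--Sekiguchi correspondence. The \emph{residue} of $T$ is the odd endomorphism
$$R=cH+Y,$$
where $c\ne0$ is the universal constant in Theorem \ref{naht} below. Its value will not matter.

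In the first three families, call $T$ \emph{reduced} if it fixes no vector $x$ with $\langle x,x\rangle<0$. An element which is not reduced is conjugate to one coming from the group with parameters $(p,q-1)$. Put $\WW_0=\WW\cap\ker(\kappa-1)$. If $T$ is reduced, then
\begin{equation}\label{reduced}
\WW_0\cap\ker R\subset\im R.
\end{equation}
To see this, consider the graded $\mathfrak s$-module $\ker(\kappa-1)\cap\ker H$. Its trivial isotypic part is graded and fixed by $T$, so it lies in $\VV$. On the other isotypic parts $\ker Y\subset\im Y$. Since $\ker R=\ker H\cap\ker Y$, this gives \eqref{reduced}.

\section{Higgs bundles}

\subsection{Polynomial Higgs bundles}

For $a\in\R$, let $\cO(a)$ be the module $\CC[z]$ with the growth function $\nu(f)=\deg f-a$. A \emph{filtered bundle} is a direct sum $E=\bigoplus\cO(a_i)$, on which $\nu$ is the maximum over the components. The $a_i$ are its \emph{weights}, and $\deg E=\sum a_i$. Morphisms are module maps which do not increase $\nu$. We write $E(a)=E\otimes\cO(a)$.

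These are the parabolic bundles on $\PP^1$ with the single parabolic point $\infty$, all of which split. So subbundles (that is, saturated submodules), quotients, duals and tensor products are again filtered bundles, and the degree is additive. Let $E^{\le}$ and $E^{<}$ be the vector bundles on $\PP^1$ whose sections near $\infty$ satisfy $\nu\le0$ and $\nu<0$. Both constructions are exact. Their Euler characteristics are determined by
\begin{equation}\label{RR}
\chi^{\le}(\cO(a))=\lfloor a\rfloor+1=a+1-\{a\},\qquad
\chi^{<}(\cO(a))=\lceil a\rceil=a+\{-a\},
\end{equation}
where $\{a\}$ is the fractional part. The Serre dual of $E^{<}$ is $E^*(-1)^{\le}$.

Fix $k\ge4$ and $T\in G\sigma^k$ in normal form, and put
$$\ell=k/2-1.$$
Choose an even Hermitian $\lambda\in\ii\mathfrak g$ with $\kappa=\sigma^ke^{2\pi\ii\lambda}$. Let $v_i$ and $w_j$ be its eigenvalues on $\VV$ and $\WW$. They make $\EE\otimes\CC[z]$ into a filtered bundle of degree zero,
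$$E=V\oplus W,\qquad V=\bigoplus\cO(v_i),\quad W=\bigoplus\cO(w_j),$$
and $B$, when present, identifies $E$ with $E^*$.

\begin{definition}
A \emph{Higgs field} is an odd morphism $\varphi:E\to E(\ell)$ which is skew for $B$, when $B$ is present. Its components are $\beta:W\to V(\ell)$ and $\gamma:V\to W(\ell)$. A subbundle is \emph{invariant} if it has the form $V'\oplus W'$ and is preserved by $\varphi$. The field is \emph{stable} if every invariant subbundle other than $0$ and $E$ has negative degree.
\end{definition}

The entry of $\varphi$ from $\cO(a)$ to $\cO(a')$ is a polynomial of degree at most $\ell+a'-a$. We call this number the \emph{bound} of the entry. The \emph{residue} of $\varphi$ is the matrix of the coefficients of $z^{\ell+a'-a}$, taken to be zero where the bound is not an integer. Let $\cA_R$ be the set of Higgs fields with residue $R$, and $\cA_0$ the vector space of those with residue zero. We will always choose $\lambda$ so that all bounds exceed $-1$. Then $\cA_R$ contains $z^\ell z^\lambda Rz^{-\lambda}$, so it is an affine space over $\cA_0$.

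The analytic input is the following case of \cite{Si} and \cite[Sections 5--7]{BGM}. It is the case in which the filtered local system has trivial weights.

\begin{theorem}\label{naht}
A stable parabolic $\U(\EE)$-Higgs bundle of parabolic degree zero on a punctured Riemann surface has an adapted harmonic metric, and so defines a representation of the fundamental group in $\U(\EE)$. If at a puncture the weights exponentiate to $\kappa$ and the graded residue is $cH+Y$, then the local monodromy is conjugate in $\U(\EE)$ to $\kappa e^He^X$.

Conversely, a reductive representation in a connected real reductive group, with local monodromies of finite order, comes from a parabolic Higgs bundle for that group with a harmonic metric and zero graded residues.
\end{theorem}

\begin{proposition}\label{corr}
If $\cA_R$ contains a stable field, then $T\in S^k$.
\end{proposition}

\begin{proof}
Take distinct points $z_1,\dots,z_k\in\CC$, and let $L$ be the flat unitary line bundle with monodromy $-1$ around each of them. Then
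\begin{equation}\label{par}
\Big((V\otimes L)\oplus W,\ \ \varphi\prod_j(z-z_j)^{-1/2}\,dz\Big)
\end{equation}
is a stable parabolic $\U(\EE)$-Higgs bundle of degree zero, with punctures $z_1,\dots,z_k,\infty$. At $z_j$ the weights exponentiate to $\sigma$ and the graded residue vanishes. At $\infty$ they exponentiate to $\kappa$ and the graded residue is $\pm R$. The sign can be removed by conjugating with $\sigma$. Theorem \ref{naht} gives $\U(\EE)$-conjugates $s_1,\dots,s_k$ of $\sigma$ whose product, in a suitable order, is $\U(\EE)$-conjugate to $T$. This settles the case of $\SU(p,q)$.

In the other cases $B$ identifies \eqref{par} with its dual, twisted by $L$ in the case of $\SO^*(2n)$. By functoriality \cite{Si}, $B$ is parallel for the flat connection and for the Chern connection of the harmonic metric $h$. Write $B(x,y)=h(x,Jy)$ with $J$ antilinear. The metric $h(|J|\,\cdot,\cdot)$ is also harmonic, and for it $B$ is given by a unitary matrix. So the monodromy lies in $G^+$, or in $G\cup\ii G$ in the case of $\SO^*(2n)$. By (C1), applied after multiplication by $\ii$ where necessary, the $s_j$ lie in $S$ and their product is $G^+$-conjugate to $T$.
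\end{proof}

\subsection{Stability conditions}

For $\SU(p,q)$ and $\SO_0(p,q)$, let $f\in\CC[z,\eta]$ be the characteristic polynomial of $\beta\gamma$. In the quaternionic cases this characteristic polynomial is $f^2$ for a monic Pfaffian $f$, except for $\SO^*(2n)$ with $n$ odd, where it is $\eta f^2$. We call $\varphi$ \emph{regular} if $f$ is irreducible and $f\ne\eta$.

If $\varphi$ is regular, then $E=\ker\varphi\oplus\im\varphi$ over $\CC(z)$. (For $\SO^*(2n)$ with $n$ odd, the generalized kernel is a plane, on which an odd skew map must vanish.) The graded $\varphi$-module $\im\varphi$ is simple in the first two families, and has length two in the quaternionic ones. In the latter cases we say that an invariant subbundle $V'\oplus W'$ is \emph{middle} if $|2\rk V'-\rk V|\le1$. We assume $n\ge5$ throughout. Then, for regular $\varphi$, an invariant subbundle is middle exactly when it neither lies in $\ker\varphi$ nor contains $\im\varphi$.

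\begin{lemma}\label{crit}
Suppose that each of the following conditions is satisfied by some field in $\cA_0\cup\cA_R$:
\begin{enumerate}
\item[(a)] $\varphi$ is regular;
\item[(b)] $\varphi$ is injective on $H^0(E^{\le})$, and $\varphi^t$ is injective on $H^0((E^*)^{\le})$;
\item[(c)] if $G$ is quaternionic, all middle subbundles have negative degree.
\end{enumerate}
Then $T\in S^k$.
\end{lemma}

\begin{proof}
The conditions are Zariski open in the space of all Higgs fields. For (a), this is because multiplication of polynomials which are monic in $\eta$ and of bounded degree is a finite map. For (c), subbundles of non-negative degree form a bounded family, Quot schemes are proper, and the degree can only increase under specialization and saturation.

The conditions are also invariant under scaling. So if one of them holds at $\varphi_0\in\cA_0$, and $\varphi_1\in\cA_R$, then it holds at $\varphi_1+t\varphi_0\in\cA_R$ for large $t$. Hence a general $\varphi\in\cA_R$ satisfies all three.

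By (b), the weights of $\ker\varphi$ and of $\ker\varphi^t$ are negative. So a non-zero subbundle of $\ker\varphi$ has negative degree. So does a proper subbundle containing $\im\varphi$, since its annihilator has the same degree and lies in $\ker\varphi^t$. The remaining invariant subbundles are middle. Thus $\varphi$ is stable, and Proposition \ref{corr} applies.
\end{proof}

\begin{lemma}\label{cycle}
Let $k\ge5$, let $G\ne\SO_0(p,q)$, and let $m=\deg_\eta f$. Suppose that there is a cycle of distinct rank one summands
$$V_1\to W_1\to V_2\to\dots\to V_m\to W_m\to V_1$$
in which every arrow has positive bound. In the quaternionic cases, suppose that these summands span an isotropic subbundle. Then $\cA_0$ contains a regular field.
\end{lemma}

\begin{proof}
The bounds have average $\ell>1$. Put $z$ on an arrow whose bound exceeds $1$, and $1$ on the other arrows. In the quaternionic cases, add minus the transpose on the dual summands. Then $f=\eta^m-z$.
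\end{proof}

In the first three families, a regular field satisfies (b) if $\beta$ is injective on $H^0(W^{\le})$ and $\gamma^t$ is injective on $H^0((W^*)^{\le})$. These two conditions are open, and they are equivalent when $B$ is present.

\begin{lemma}\label{hall}
Let $G$ be in one of the first three families. List the positive weights of $W$, followed by $\dim(\WW_0\cap\ker R)$ zeros, as $u_1\ge u_2\ge\cdots$. If
\begin{equation}\label{halleq}
\sum_i\lceil\ell+v_i-u_j\rceil\ge j\quad\text{for all }j,
\end{equation}
then $\beta$ is injective on $H^0(W^{\le})$ for some $\varphi\in\cA_R$, provided that all $w_j<1$.

For $\SO_0(p,q)$ and $\Sp(p,q)$, condition \eqref{halleq} holds if $T$ is reduced, all weights lie in $[-\frac12,\frac12]$, and
\begin{equation}\label{halleq2}
\lfloor\tfrac12\dim\WW\rfloor\le\lceil\tfrac12(k-3)\dim\VV\rceil.
\end{equation}
\end{lemma}

\begin{proof}
The space $H^0(W^{\le})$ is spanned by the constant vectors of non-negative weight. If $\beta$ kills such a section, then the coefficients of $z^{\ell+v_i}$ show that its component in $\WW_0$ lies in $\ker R$. So it suffices to make the columns of $\beta$ which correspond to the $u_j$ linearly independent over $\CC$. These columns can be chosen independently, and the $j$-th ranges over an affine space whose dimension is the left side of \eqref{halleq}. So it can be taken outside the span of the previous ones.

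For the second statement, \eqref{reduced} shows that $\WW_0\cap\ker R$ is isotropic for $B$. Hence the list has at most $\lfloor\frac12\dim\WW\rfloor$ terms. The left side of \eqref{halleq} is an integer, and it is at least $(\ell-\frac12)\dim\VV$ because $\deg V=0$.
\end{proof}

\subsection{Deformation theory of middle subbundles}

Let $G$ be quaternionic, and let $\mathfrak g_E$ be the filtered bundle of $B$-skew endomorphisms of $E$. For an isotropic invariant subbundle $F=V'\oplus W'$, the map $\xi\mapsto B(\xi\,\cdot,\cdot)|_F$ is a surjection $\mathfrak g_E\to\mathfrak n$, where
\begin{align*}
\mathfrak n_\ev&=S^2V'^*\oplus S^2W'^*,&\mathfrak n_\od&=V'^*\otimes W'^*&&\text{for }\Sp(p,q),\\
\mathfrak n_\ev&=V'^*\otimes W'^*,&\mathfrak n_\od&=\Lambda^2V'^*\oplus\Lambda^2W'^*&&\text{for }\SO^*(2n).
\end{align*}
Define
$$\delta(F)=\chi^{<}(\mathfrak n_\od(\ell))-\chi^{\le}(\mathfrak n_\ev).$$

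\begin{proposition}\label{deform}
Suppose that all weights lie in $(-1,1)$, and that $|v_i-v_j|\le1$ and $|w_i-w_j|\le1$ for all $i,j$. Suppose that a general $\varphi\in\cA_0$ is regular and that its kernel has no positive weight. If no field in $\cA_0$ satisfies \textup{(c)}, then some regular $\varphi\in\cA_0$ has an isotropic middle subbundle $F$ with
$$\deg F\ge0\quad\text{and}\quad\delta(F)\le0.$$
For $\SO^*(2n)$ we may take $F=F^\perp$. For $\Sp(p,q)$ we may assume that the weights of $F^\perp/F$ are zero and those of $F/F_0$ are positive, where $F_0$ is the saturation of $F\cap\im\varphi$.
\end{proposition}

\begin{proof}
Consider the pairs $(\varphi,F)$ with $\varphi\in\cA_0$ and $F$ isotropic and invariant. Once the degrees of the sheaves $F(a)^{\le}$, $a\in\R$, are fixed, these pairs form an algebraic variety. Stratify these countably many varieties by smooth ones. By Sard's theorem we can choose a general $\varphi$ which is a regular value of the projection of every stratum to $\cA_0$.

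\emph{Construction of $F$.} Take a middle subbundle $F'$ of non-negative degree, and let $F_0$ be the saturation of $F'\cap\im\varphi$. Over $\CC(z)$, the $\varphi$-module $F_0$ is generated by one vector $x\in V$. We have $B(x,\varphi^jx)=0$ for all $j$: for one parity of $j$ by the grading, and for the other by skew-symmetry. So $F_0$ is isotropic, and $F_0^\perp=F_0\oplus\ker\varphi$ over $\CC(z)$. In particular $F'\subset F_0^\perp$, and $\varphi$ vanishes on $F_0^\perp/F_0$.

Let $F/F_0$ be the sum of the summands of positive weight in $F_0^\perp/F_0$. Then $F$ is isotropic and invariant, $\deg F\ge\deg F'\ge0$, and $F^\perp/F$ has zero weights. If $G=\SO^*(2n)$ and $F^\perp\ne F$, then $F^\perp/F$ is a sum of two isotropic lines, and we enlarge $F$ by one of them. An invariant subbundle of $F$ either contains $F_0$ or lies in $\ker\varphi$. In both cases
\begin{equation}\label{quot}
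\text{the quotient of $F$ by it has non-negative degree.}
\end{equation}

\emph{The deformation complex.} For a graded filtered bundle $M$ with an action of $\varphi$, let $C(M)$ be the complex $M_\ev^{\le}\to M_\od(\ell)^{<}$ in degrees $0$ and $1$. Consider the maps
\begin{equation}\label{KS}
\cA_0\longrightarrow\HH^1(C(\mathfrak g_E))\longrightarrow\HH^1(C(\mathfrak n)).
\end{equation}
Their composite is zero. Indeed, every $\dot\varphi\in\cA_0$ is tangent to a curve $(\varphi_t,F_t)$ in the stratum of $(\varphi,F)$. The derivative of $F_t$ is an even morphism $F\to E/F$. Since $F_t$ is isotropic, it induces a section $\xi$ of $\mathfrak n_\ev^{\le}$. Differentiating the invariance of $F_t$ shows that the image of $\dot\varphi$ in $\mathfrak n_\od(\ell)$ is $\pm[\varphi,\xi]$.

We show that both maps in \eqref{KS} are onto. Then $\HH^1(C(\mathfrak n))=0$, so the Euler characteristic $-\delta(F)$ of $C(\mathfrak n)$ is non-negative, as required.

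The weights of $(\mathfrak g_E)_\ev$ are at least $-1$, so $H^1((\mathfrak g_E)_\ev^{\le})=0$ and the first map is onto. For the second, we need $\HH^2(C(\mathfrak a))=0$, where $\mathfrak a=\ker(\mathfrak g_E\to\mathfrak n)$. Put $E_1=F$, $E_0=F^\perp/F$ and $E_{-1}=E/F^\perp\cong F^*$. The bundle $\mathfrak a$ is a direct summand of the bundle of all endomorphisms taking $F$ into $F^\perp$. The latter has an invariant filtration with quotients $\Hom(E_i,E_j)$, for $(i,j)\ne(1,-1)$. By Serre duality, $\HH^2(C(\Hom(E_i,E_j)))$ is dual to the space of odd morphisms
$$E_j\longrightarrow E_i(-k/2)$$
which commute with $\varphi$. After transposing if necessary, we may assume $j\ge0$. Then all quotients of $E_j$ by invariant subbundles have non-negative degree. On the other hand, every non-zero invariant subbundle of $E_i$ has slope less than $1$. This follows from the bound on the weights for $i=1$, is clear for $i=0$, and follows from \eqref{quot} for $i=-1$. As $k/2>1$, such a morphism is zero.
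\end{proof}

\section{Existence of factorizations}

\subsection{The group $\SU(p,q)$}

Here the weights are prescribed modulo $\Z$ and must have sum zero. The main point is to choose them well.

\begin{proposition}\label{SU}
Let $k\ge5$, $p\le q\le p(k-3)$ and $T\in\SU(p,q)\sigma^k$. If $q=p(k-3)$, assume that $q$ is even and $\kappa^2=1$. Then $T\in S^k$.
\end{proposition}

\begin{proof}
If $q=p$, choose the weights so that any two differ by at most $1$. Lemma \ref{cycle} gives (a), and (b) follows because a regular field is then injective. By induction on $q$, we may now assume that $q>p$ and that $T$ is reduced.

Let $a_0$ be the dimension of $\WW_0\cap\ker R$, and $b_0$ the codimension of $\WW_0\cap\im R$ in $\WW_0$. By \eqref{reduced}, we have $a_0+b_0\le\dim\WW_0$ and $a_0,b_0\le p$. Form a list $t_1\le\dots\le t_M$ consisting of $a_0$ zeros, then the $t\in(0,1)$ for which $e^{2\pi\ii t}$ is an eigenvalue of $\kappa|_\WW$, with multiplicity, and then $b_0$ ones. Thus $M\le q$. Put $\tau=\sum(1-t_j)$, which lies in $[a_0,M-b_0]$.

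Given an integer $a\in[a_0,M-b_0]$, assign the weight $t_j$ to the indices $a_0<j\le a$, the weight $t_j-1$ to the indices $a<j\le M-b_0$, and the weight $0$ to $\WW_0$. Then $V$ must have degree
$$d=d(a)=\tau-a=\sum_{j>a}(1-t_j)-\sum_{j\le a}t_j.$$
Choose the $v_i$ with this sum and differing by at most $1$. Inequality \eqref{halleq} and its analogue for $\gamma^t$ follow respectively from
\begin{align}
a-j&<p(\ell-t_j)+d(a)&&\text{for all }j\le a,\tag{$\mathrm A_a$}\\
j-a-1&<p(\ell-1+t_j)-d(a)&&\text{for all }j>a.\tag{$\mathrm B_a$}
\end{align}
These two conditions are exchanged by passing to $E^*$.

\emph{Step 1: at least one of $(\mathrm A_{a+1})$ and $(\mathrm B_a)$ holds.} Suppose that they fail at $j\le a+1$ and $j'\ge a+1$. The first failure reads
\begin{equation}\label{fail}
a+1-j\ge p(\ell-t_j)+d(a)-1.
\end{equation}
Adding the second gives
$$q\ge j'-j+1\ge p(k-3)+p(t_{j'}-t_j).$$
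So all these inequalities are equalities. Thus $q=M=p(k-3)$, $j=1$, and all the $t_i$ are equal. By hypothesis $\kappa^2=1$, and $a_0,b_0\le p<q$, so their common value is $\frac12$. Equality in \eqref{fail} now says that $2a=q-1$, which is impossible as $q$ is even.

\emph{Step 2: choice of $a$.} We find $a$ satisfying $(\mathrm A_a)$, $(\mathrm B_a)$ and
\begin{equation}\label{dbound}
|d(a)|<p(\ell-1)+1.
\end{equation}
Let $a^*$ be an integer nearest to $\tau$. If it does not serve, we may assume by symmetry that $(\mathrm A_{a^*})$ fails. Now $(\mathrm A_{a_0})$ holds, since $a_0\le p$ and $d(a_0)\ge0$. Let $a<a^*$ be the largest integer for which $(\mathrm A_a)$ holds. Then $d=d(a)>0$, and $(\mathrm B_a)$ holds by Step 1. Take $j$ as in \eqref{fail} and put $r=a+1-j$. Since $t_i\ge t_j$ for $i\ge j$,
$$d\le(q-r)(1-t_j)-rt_j=q(1-t_j)-r.$$
Together with \eqref{fail} this gives
$$2d\le q-p\ell+1-(q-p)t_j\le p(\ell-1)+1,$$
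which implies \eqref{dbound}. It follows from \eqref{dbound} that $|v_i|<\ell$ for all $i$. As $|w_j|<1$, all bounds exceed $-1$, and Lemma \ref{hall} applies to both $\beta$ and $\gamma^t$.

\emph{Step 3: regularity.} The differences $v_i-w_j$ lie in an interval of length $2<2\ell$. So either all entries of $\beta$ or all entries of $\gamma$ have positive bound. By symmetry assume the former. Reorder the weights so that $v_1\ge\dots\ge v_p$ and $w_1\ge\dots\ge w_q$. We claim that the arrow $\cO(v_i)\to\cO(w_i)$ has positive bound for each $i\le p$. If not, then $w_i\le v_i-\ell<0$, and
$$\sum_{i'}\lceil\ell+w_i-v_{i'}\rceil\le p-i,$$
because the terms with $i'\le i$ vanish and the others are at most $1$. But $(\mathrm B_a)$ implies that this sum is at least the number of weights $w_j\le w_i$, which is at least $q-i+1$. This proves the claim. Lemma \ref{cycle} gives (a), and Lemma \ref{crit} completes the proof.
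\end{proof}

\subsection{The group $\SO_0(p,q)$}

\begin{proposition}\label{SO}
If $p<q$, $k\ge4$ and $2\lfloor q/2\rfloor-1\le p(k-3)$, then $P^k=\SO_0(p,q)$.
\end{proposition}

\begin{proof}
For $q=p+1$ this follows from Proposition \ref{split}. By induction we may assume that $q\ge p+2$ and that $T$ is reduced. If $k=4$, this forces $p$ to be odd. Choose all weights in $[-\frac12,\frac12]$. If $k=4$ and they all vanish, then $T=e^He^X$ has a conjugate in $AN^+$, and Lemma \ref{basic} applies. We exclude this case. Our hypothesis is equivalent to \eqref{halleq2}, so it remains to find a regular field.

Choose a basis $x_1,\dots,x_p$ of $\VV$ and vectors $y_1,\dots,y_{p+1}\in\WW$ with
$$B(x_i,x_{p+1-i})=1,\qquad B(y_j,y_{p+2-j})=-1,$$
and all other products zero. We take the first half of each sequence to consist of eigenvectors of $\lambda$ with non-negative weights, and the second half of eigenvectors with the opposite weights. We arrange that $x_1$ and $y_1$ have the largest weights $v_1$ and $w_1$. For $p$ odd the middle $x_i$ has weight zero. For $p$ even the middle $y_j$ need not be an eigenvector. Set
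\begin{align*}
\varphi y_j&=x_j\quad(j\le p),&\varphi y_{p+1}&=zx_1,\\
\varphi x_i&=y_{i+1}\quad(i<p),&\varphi x_p&=y_{p+1}+zy_1,
\end{align*}
and let $\varphi$ vanish on the orthogonal complement of these vectors. This map is skew for $B$, and $f=\eta^p-2z$.

The entries equal to $z$ have bound $\ell+v_1+w_1>1$. For $k\ge5$ all bounds are positive. For $k=4$ the non-zero constant entries join weights which differ by at most $\frac12$, so their bounds are positive. Hence $\varphi$ is a regular element of $\cA_0$.
\end{proof}

\subsection{The group $\Sp(p,q)$}

\begin{proposition}\label{Sp}
We have $P^k=\Sp(p,q)$ in each of the following cases:
\begin{enumerate}
\item $2\le p\le q\le p(k-3)$ and $k\ge5$;
\item $p=1$, $k$ is odd and $k\ge\max\{7,q+4\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on $q$, we may assume that $q=p$ or that $T$ is reduced. Choose all weights in $[-\frac12,\frac12]$. All bounds are positive, so Lemma \ref{cycle} gives (a). Condition (b) follows from (a) if $q=p$, and from Lemma \ref{hall} otherwise. The proof of that lemma, applied to the columns of positive weight only, also shows that the kernel of a general $\varphi\in\cA_0$ has no positive weight. If (c) holds somewhere in $\cA_0$, we are done. Otherwise take $\varphi$ and $F_0\subset F$ as in Proposition \ref{deform}. We will prove that
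\begin{equation}\label{claim}
\deg F=0\quad\text{and}\quad\kappa^2=1.
\end{equation}

\emph{Step 1: an estimate for $\delta(F)$.} Write $F_0=V'\oplus W_1$, where both summands have rank $p$, and
$$W_1^*=\bigoplus_{j=1}^p\cO(x_j),\qquad V'^*(\ell)=\bigoplus_{i=1}^p\cO(y_i),\qquad Q=F/F_0=\bigoplus_{j=1}^s\cO(c_j).$$
Here $c_j>0$ and $s\le q-p$. The eigenvalues of $\kappa$ associated to $F$ are $e^{-2\pi\ii x_j}$, $e^{-2\pi\ii y_i}$ and $e^{2\pi\ii c_j}$. The others are their inverses and $1$. By additivity, $\delta(F)=\delta_1+\delta_2+\delta_3$, where
$$\delta_1=\delta(F_0),\quad\delta_2=\chi^{<}(Q^*\otimes V'^*(\ell))-\chi^{\le}(Q^*\otimes W_1^*),\quad\delta_3=-\chi^{\le}(S^2Q^*).$$
Formula \eqref{RR} gives $\delta_1=(\ell-1)p^2-p+\deg F_0+\rho$, with
$$\rho=\sum_{i,j}\{-x_j-y_i\}+\sum_{i\le j}\big(\{x_i+x_j\}+\{y_i+y_j\}\big)\ge0.$$
The map $\gamma^t:W_1^*\to V'^*(\ell)$ is injective, and it strictly decreases $\nu$ because the residue is zero. So it induces an injection between the two sheaves of equal rank which appear in $\delta_2$. Hence $\delta_2\ge0$. Finally,
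$$\delta_3=\sum_{i\le j}(\lceil c_i+c_j\rceil-1)\ge\sum_j(\lceil2c_j\rceil-1)\ge\sum_j\big(c_j-\tfrac12+|c_j-\tfrac12|\big).$$
Since $\delta(F)\le0$, we obtain
\begin{equation}\label{main}
\deg F+\rho+\delta_2+\sum_j|c_j-\tfrac12|\ \le\ \epsilon,\qquad\epsilon=p+\frac{s-(k-4)p^2}{2}.
\end{equation}
The four terms on the left are non-negative.

\emph{Step 2: proof of \eqref{claim}.} If $\epsilon\le0$, all four terms vanish and \eqref{claim} follows. So assume $\epsilon>0$. In case (1) we have
\begin{equation}\label{eps}
2\epsilon\le p\big(2-(p-1)(k-4)\big),
\end{equation}
and in case (2) we have $2\epsilon\le1$. Therefore $p\le2$, $k$ is odd and $\epsilon\le p/2$. Also $\epsilon\le s/2$, because $(k-4)p\ge2$. In particular $s>0$.

Suppose first that $\rho>0$. The numbers
$$m_{ij}=\{2x_j\}+\{2y_i\}+2\{-x_j-y_i\}$$
are non-negative integers, and $m_{ij}=0$ exactly when $x_j$ and $y_i$ lie in $\frac12\Z$ and are congruent modulo $\Z$. We have
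$$\rho=\begin{cases}\frac12\big(m_{11}+\{2x_1\}+\{2y_1\}\big)&\text{if }p=1,\\[2pt]
\frac12\sum m_{ij}+\{x_1+x_2\}+\{y_1+y_2\}&\text{if }p=2.\end{cases}$$
Since $\rho>0$, at least $p$ of the $m_{ij}$ are non-zero. So $\rho\ge p/2$, and equality requires all $x_j$ and $y_i$ to lie in $\frac12\Z$. By \eqref{main}, equality holds and the other three terms vanish. This gives \eqref{claim}.

Now suppose that $\rho=0$. Then all $x_j$ and $y_i$ are congruent modulo $\Z$ to one number $t\in\{0,\frac12\}$. If $\delta_2\ge1$, the other terms of \eqref{main} vanish and \eqref{claim} holds. So let $\delta_2=0$. Since $\gamma^t$ decreases $\nu$ by at least $1$, the number $e=\sum y_i-\sum x_j$ is at least $p$. By \eqref{RR},
$$\delta_2=\sum_{j=1}^s\big(e-p+p\{c_j-t\}+p\{t-c_j\}\big).$$
Hence $e=p$ and every $c_j$ is congruent to $t$, so $\kappa^2=1$. If $t=0$, or if some $c_j\ge\frac32$, then $\sum|c_j-\frac12|\ge\epsilon$, and \eqref{main} gives $\deg F=0$. Otherwise $t=\frac12$ and all $c_j=\frac12$. As $k$ is odd, the weights $\ell-y_i$ of $V'$ are integers. They are at most $\frac12$, so $\deg V'\le0$. Therefore
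$$\deg F=2\deg V'-p\ell+e+\frac s2\le\frac{s-p(k-4)}2\le0,$$
and \eqref{claim} is proved.

\emph{Step 3: reduction to $\SU(p,q)$.} By (C2), $T$ is conjugate to some $T'\in\U(p,q)$. Let $2r$ be the multiplicity of $-1$ as an eigenvalue of $\kappa$ on $\EE$. Since $\kappa^2=1$, we have $\det T'=(-1)^r$. Exactly $r$ of these eigenvalues are associated to $F$, so
$$(-1)^r=(-1)^{kp}e^{2\pi\ii\deg F}=(-1)^{kp}.$$
Thus $T'\in\SU(p,q)\sigma^k$. In case (1), inequality \eqref{eps} and $\epsilon\ge0$ leave only $(p,k)=(2,5),(2,6),(3,5)$, so $p(k-3)$ is even. In case (2) we have $q<k-3$. In both cases Proposition \ref{SU} shows that $T'\in S^k$.
\end{proof}

\subsection{The group $\SO^*(2n)$}

\begin{proposition}\label{SOstar}
If $n\ge5$, then $P^5=\SO^*(2n)$.
\end{proposition}

\begin{proof}
Here $\ell=\frac32$ and $W=V^*$. The maps $\beta$ and $\gamma$ are skew matrices, whose entries have bounds $\frac32+v_i+v_j$ and $\frac32-v_i-v_j$. Consider the choices of weights with
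$$|v_i-v_j|\le1\quad\text{and}\quad|v_i+v_j|<\tfrac32\qquad(i\ne j).$$
There is one with all weights in $[-\frac12,\frac12]$. Take one for which $d=\deg V$ has the least absolute value, and let $v_1\ge\dots\ge v_n$.

If $d>\frac12$, then replacing $v_1$ by $v_1-1$ must violate the second condition. So $v_1+v_n\le-\frac12$, which gives $v_1\le\frac14$ and $d\le(n-4)/4$. In particular $v_1\ge1$ is impossible, since it would give $d\ge1$. By symmetry,
\begin{equation}\label{dstar}
|d|\le\max\{\tfrac12,\tfrac{n-4}4\}\quad\text{and}\quad|v_i|<1\text{ for all }i.
\end{equation}

Lemma \ref{cycle} gives (a), and for $n$ even (b) follows. Let $n$ be odd. Since $d<n/4$, there are $i\ne j$ with $v_i+v_j<\frac12$. Take a constant skew matrix of corank one whose kernel has non-zero $i$-th coordinate, and add $z$ and $-z$ in positions $(i,j)$ and $(j,i)$. This gives a $\gamma$ with zero residue which kills no non-zero constant vector. The same can be done for $\beta$. Since the sections of $E^{\le}$ are constant, (b) holds in $\cA_0$.

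If (c) holds somewhere in $\cA_0$, we are done. Otherwise Proposition \ref{deform} gives $F=V'\oplus W'$ with $W'=(V/V')^*$, $\deg F\ge0$ and $\delta(F)\le0$. Let $x_i$ and $y_j$ be the weights of $V'^*$ and $W'^*$, and put
$$\rho=\sum_{i<i'}\{\tfrac12-x_i-x_{i'}\}+\sum_{j<j'}\{\tfrac12-y_j-y_{j'}\}+\sum_{i,j}\{x_i+y_j\}.$$
Both ranks are at least two. So every term of $\rho$ occurs in a partial sum
$$\{\tfrac12-x_i-x_{i'}\}+\{\tfrac12-y_j-y_{j'}\}+\{x_i+y_j\}+\{x_{i'}+y_{j'}\},$$
and this sum is an integer. Hence $\rho=0$ or $\rho\ge1$. If $\rho=0$, then all $-x_i$ and $y_j$ are congruent modulo $\Z$ to a single number $\pm\frac14$.

Let $n=2m+1$. Exchanging $V$ and $W$ if necessary, assume $\rk W'=m$. By \eqref{RR},
$$\delta(F)=\tfrac12m(m-2)+2\deg W'+\rho,\qquad2\deg W'=\deg F-d\ge-|d|.$$
For $m\ge3$ this is positive, by \eqref{dstar}. For $m=2$ we have $2\deg W'\ge-\frac12$, so it is positive if $\rho\ge1$. If $m=2$ and $\rho=0$, then $2\deg W'$ is an odd integer, so it is positive again. This contradiction settles the case of odd $n$.

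Let $n=2m$. Then
$$\delta(F)=\tfrac12m(m-3)+\deg F+\rho,$$
so $m=3$ and $\rho=0$. All $v_i$ are then congruent to the same number $\pm\frac14$, which means that $\kappa=\pm\ii$ is scalar. Split $\VV=\VV_1\oplus\VV_2$ orthogonally into subspaces of dimension three. The elements of $G$ which preserve $\VV_1\oplus\VV_2^*$ and have determinant one on it form a self-adjoint subgroup $\SU(3,3)$. It contains $-1$ and $\ii\sigma$. By (C3), after conjugating $T$ it also contains $e^He^X$. So $T\sigma=\pm e^He^X(\ii\sigma)$ lies in $\SU(3,3)$, and $T\sigma\in P^5$ by Proposition \ref{SU}.
\end{proof}

\section{The number of factors}

It remains to show that these values of $k$ cannot be lowered. Let $T=s_1\cdots s_k\in S^k$. On the common fixed space of $s_3,\dots,s_k$, the map $T$ agrees with $s_1s_2\in P^2$, whose eigenvalues are positive. Hence
\begin{equation}\label{rank}
\dim\ker(T-\zeta)\le(k-2)\dim\VV\qquad\text{whenever }\zeta\notin\R_{>0}.
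\end{equation}
Two of the families have a further obstruction, which depends on parity.

\begin{lemma}\label{lowSU}
Let $G=\SU(p,q)$, $k\ge4$ and $q\ge p(k-3)$. Then some scalar in $G\sigma^k$ does not lie in $S^k$.
\end{lemma}

\begin{proof}
Put $n=p+q$. If $n>p(k-2)$, take any $\zeta\ne1$ with $\zeta^n=(-1)^{kp}$ and apply \eqref{rank}. Suppose that $n=p(k-2)$. Choose $j\in\{0,1\}$ with $j+q$ odd, and let $\zeta=-e^{2\pi\ii j/n}$. Then $j<n/2$ and $\zeta^n=(-1)^{kp}$. Assume that $s_1\cdots s_k=\zeta$, so that $s_3\cdots s_k=\zeta h$ with $h\in P^2$. We compute the sign of $\det(1-\zeta h)$ in two ways.

The eigenvalues of $h$ other than $1$ come in pairs $a,a^{-1}$ with $a>0$, and
$$(1-\zeta a)(1-\zeta a^{-1})=\zeta(\zeta+\bar\zeta-a-a^{-1})$$
is a positive multiple of $(1-\zeta)^2$. So $\det(1-\zeta h)$ is a positive multiple of $(1-\zeta)^n=(-1)^j(2\cos(\pi j/n))^n$.

On the other hand, $s_3\cdots s_k$ is a product of $n$ maps $r_i(y)=y-2\langle y,x_i\rangle x_i$, where the $x_i$ run through orthonormal bases of the $(-1)$-eigenspaces of $s_3,\dots,s_k$. We have
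$$(1-r_1\cdots r_n)y=\sum_i2\langle y,x_i\rangle\,r_1\cdots r_{i-1}x_i,$$
and $r_1\cdots r_{i-1}x_i-x_i$ lies in the span of $x_1,\dots,x_{i-1}$. So the $x_i$ form a basis, and $\det(1-\zeta h)=\det(2\langle x_i,x_{i'}\rangle)$. This has sign $(-1)^q$, a contradiction.
\end{proof}

\begin{lemma}\label{lowSp}
Let $G=\Sp(1,q)$ and let $k$ be even. If $-1\in S^k$, then $k\ge q+5$.
\end{lemma}

\begin{proof}
Let $s_1\cdots s_k=-1$. A subspace preserved by $s_1$ is non-degenerate for $\langle\cdot,\cdot\rangle$, so the $s_j$ define a reductive representation. By Theorem \ref{naht}, it comes from a parabolic $\Sp(1,q)$-Higgs bundle with a harmonic metric. This bundle has the form \eqref{par}, with all weights in $\frac12+\Z$ and with zero residue. Thus $\varphi$ maps $E$ to $E(\ell-1)$. Because of the harmonic metric, no invariant subbundle has positive degree.

Write $V=\cO(v)\oplus\cO(-v)$ with $v\ge\frac12$, and let $V'=\cO(v)$. Then $\gamma(V')\ne0$, and its saturation $W_1$ has degree at least $v-\ell+1$. Moreover $\beta$ maps $W_1^\perp$ into $V'$, the complement being taken in $W$. The symplectic bundle $W_1^\perp/W_1$ has $q-1$ positive weights, each at least $\frac12$. Let $W'/W_1$ be the sum of the corresponding summands. Then $V'\oplus W'$ is invariant, so
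$$0\ge2v-\ell+1+\frac{q-1}2\ge\frac{q+5-k}2.\qedhere$$
\end{proof}

\begin{theorem}
The numbers $b(G)$ for $\SU(p,q)$, $\SO_0(p,q)$, $\Sp(p,q)$, $\SL(n,\HH)$ and $\SO^*(2n)$ are those stated in the introduction.
\end{theorem}

\begin{proof}
The upper bounds follow from \eqref{reform} and Propositions \ref{SLH} and \ref{SU}--\ref{SOstar}. The groups $\SL(n,\HH)$, $\SO^*(2n)$ and $\Sp(p,q)$ contain $-1$, so $b\ge5$ for them by Lemma \ref{basic}. Now suppose that $P^k=G$, so that $k\ge4$.

For $\SU(p,q)$, Lemma \ref{lowSU} gives $q<p(k-3)$, that is, $k\ge4+\lfloor q/p\rfloor$.

For $\SO_0(p,q)$, the coset $G\sigma^k$ contains a diagonal matrix which has the eigenvalue $-1$ with multiplicity at least $p-1$ on $\VV$ and $2\lfloor q/2\rfloor$ on $\WW$. By \eqref{rank}, $2\lfloor q/2\rfloor-1\le p(k-3)$.

For $\Sp(p,q)$, applying \eqref{rank} to $T=-1$ gives $q\le p(k-3)$. Finally, for $p=1$, Lemma \ref{lowSp} shows that $-1$ is not a product of $4+2\lfloor q/2\rfloor$ elements of $P$.
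\end{proof}

\end{document}
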